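\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title[A short construction of a minimal action of $\F_2^+$]
{A short construction of a minimal action of the free semi-group $\F_2^+$
on the Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grivaux and Roginskaya proved that the complex separable Hilbert space carries
a bounded operator $T$ and a unitary operator $V$ such that, whenever $x\ne0$,
one of the vectors $x$ and $Vx$ has a dense orbit under $T$. We give a short,
self-contained proof of this theorem which involves no construction of Read's
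type. The unitary $V$ is given by a formula, and $T$ is a generic element of the
norm closure of an increasing union of finite-dimensional tori of operators.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a complex separable Hilbert space of infinite dimension. A
vector $x\in H$ is \emph{hypercyclic} for an operator $T\in\mathcal B(H)$ if its
orbit $\{T^nx;\ n\ge0\}$ is dense. The Invariant Subset Problem asks for an
operator for which all non-zero vectors are hypercyclic. This note deals with a
version of the problem in which two unitarily equivalent operators may share the
work.

On Banach spaces, operators with no non-trivial invariant closed subspace go
back to Enflo \cite{En} and Read \cite{R1}, and Read \cite{R2} solved the
Invariant Subset Problem on $\ell_1$. Grivaux and Roginskaya \cite{GR1} carried
a large part of Read's construction over to the Hilbert space. From it they
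deduced the following result, which is the main theorem of \cite{GR2}.

\begin{theorem}\label{main}
There are an operator $T\in\mathcal B(H)$ and a unitary $V\in\mathcal B(H)$ such
that, for each $x\in H\setminus\{0\}$, at least one of the vectors $x$ and $Vx$
is hypercyclic for $T$.
\end{theorem}

Our purpose is to give an elementary proof of it. The proof also allows
$\|T-I\|$ to be as small as we like, so that $T$ can be taken invertible. Let the
two generators of the free semi-group $\F_2^+$, or of the free group $\F_2$, act
by $T$ and $V^{-1}TV$. Since $(V^{-1}TV)^nx=V^{-1}T^nVx$, every non-zero vector
has a dense orbit under one of the generators. Hence:

\begin{corollary}\label{cor}
Both $\F_2^+$ and $\F_2$ have actions on $H$ by bounded linear operators which
are minimal, in the sense that all non-zero vectors have dense orbits.
\end{corollary}

The case of $\F_2$ was left open in \cite{GR2}. Stronger results have appeared
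very recently. A Hilbert space operator with no non-trivial invariant closed
subspace was constructed in \cite{Cl} (see \cite{Ba} for an exposition), and
counterexamples to the Invariant Subset Problem followed, among them an
invertible one \cite{S1,S2} (see also the account in \cite{BCNV}). These imply
Theorem~\ref{main}, with $V=I$, and Corollary~\ref{cor}. So what is offered here
is a new proof and not a new statement.

The proof in \cite{GR2} rests on the whole construction of \cite{GR1} and on
Lomonosov's inequality \cite{L}. The route through \cite{S1} requires an
inductive perturbation of nilpotent blocks, with estimates for polynomials in
these blocks. We use none of this. There are no weighted shifts, no polynomial
estimates and no growth conditions on parameters, and the main tools are the
theorems of Kronecker and Baire and the weak compactness of balls. The idea is to
build a commutative \emph{group} of operators having the required dense orbits.
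Its elements may have arbitrarily large norms, and the single operator $T$ is
extracted from it only at the end, by a soft argument.

Several ingredients are borrowed. Enlarging a compact group of transformations
step by step, and then passing to a generic element of the closure, is in the
spirit of the method of Anosov and Katok \cite{AK} and of its Baire category
version by Fathi and Herman \cite{FH}. Lemma~\ref{generator} is a standard
argument on monothetic groups (compare \cite{Ro}). Making powers of $T$ imitate
finitely many operators selected by compactness is Read's idea \cite{R2}, and
weakly open coverings are used in a similar way in \cite{L}. The plan of choosing
$V$ so as to move the bad vectors off themselves, with the help of zeros of
holomorphic functions, comes from \cite{GR2}.

In Section~\ref{tori} we introduce tori of operators and show how to enlarge
them. In Section~\ref{proof} we define $V$ and prove Theorem~\ref{main}.

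\section{Main properties of tori of operators on the Hilbert space}\label{tori}

We take $H=\ell_2(\N\times\N)$, where $\N=\{1,2,\dots\}$, and call $x(k,\cdot)$
the $k$-th \emph{row} of $x\in H$. For $S\subseteq\N$, let $Q_S$ be the
orthogonal projection which keeps the rows with index in $S$ and erases the
others. Put $P_m=Q_{\{1,\dots,m\}}$ and $D=\bigcup_mP_mH$. This is a dense
subspace of $H$. An operator $C$ is \emph{local} if $C=P_mCP_m$ for some $m$. For
instance, the operator $a\otimes v\colon x\mapsto\langle x,v\rangle a$ is local
when $a,v\in D$.

An idempotent $E\in\mathcal B(H)$, not necessarily self-adjoint, is
\emph{admissible} if $E-Q_S$ is local for some infinite set $S$. By a
\emph{torus} we mean a set of operators
\[
G=\{\lambda_1E_1+\dots+\lambda_sE_s\,;\ \lambda_1,\dots,\lambda_s\in\T\},
\]
where $\T$ is the unit circle and $E_1,\dots,E_s$ are admissible idempotents with
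sum $I$ such that $E_jE_k=0$ for $j\ne k$. With the norm topology, $G$ is a
topological group isomorphic to $\T^s$. The simplest example is $\T I$. For every
large enough $m$ we can write
\begin{equation}\label{split}
E_j=P_mE_jP_m+Q_{S_j}\qquad(1\le j\le s),
\end{equation}
where $S_1,\dots,S_s$ are disjoint infinite subsets of $\{m+1,m+2,\dots\}$.

The first lemma replaces a chain of tori by a single operator.

\begin{lemma}\label{generator}
Let $G_1\subseteq G_2\subseteq\cdots$ be tori, and let $X$ be the norm closure of
their union. The operators $T\in X$ such that $\{T^p;\ p\ge1\}$ is norm dense in
$X$ form a dense subset of $X$.
\end{lemma}

\begin{proof}
The space $X$ is complete, separable and closed under products. For a non-empty
open subset $O$ of $X$, consider the open set
\[
\Omega_O=\{T\in X\,;\ T^p\in O\text{ for some }p\ge1\}.
\]
By Kronecker's theorem, the positive powers of
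$(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_s})$ are dense in $\T^s$ whenever
$1,\theta_1,\dots,\theta_s$ are rationally independent, and such points are dense
in $\T^s$. For all large $n$ the set $O$ meets $G_n$, and therefore
$\Omega_O\cap G_n$ is dense in $G_n$. Thus $\Omega_O$ is dense in $X$. Now let $O$
run over a countable base of $X$ and apply Baire's theorem.
\end{proof}

The second lemma is the key point. A torus can be enlarged so as to contain, up
to a small error, finitely many unipotent operators which commute with it.

\begin{lemma}\label{enlarge}
Let $G$ be a torus with idempotents $E_1,\dots,E_s$, and let $\eta>0$. Let
$(a_\alpha,v_\alpha)_{\alpha\in A}$ be a finite family of pairs of vectors of $D$
such that
\begin{enumerate}
\item[(a)] $\langle a_\beta,v_\alpha\rangle=0$ for all $\alpha,\beta\in A$;
\item[(b)] for each $\alpha$ there is an index $j(\alpha)$ with
$E_{j(\alpha)}a_\alpha=a_\alpha$ and $E_{j(\alpha)}^*v_\alpha=v_\alpha$.
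\end{enumerate}
Then there is a torus $G'\supseteq G$ which contains, for each $A'\subseteq A$,
an operator within distance $\eta$ of
$I+\sum_{\alpha\in A'}a_\alpha\otimes v_\alpha$.
\end{lemma}

\begin{proof}
Take $m$ such that \eqref{split} holds and $P_mH$ contains all the vectors
$a_\alpha$ and $v_\alpha$. Choose pairwise disjoint infinite sets
$R_\alpha\subseteq S_{j(\alpha)}$ which leave infinitely many points of each
$S_j$ uncovered. Write $Q_\alpha=Q_{R_\alpha}$, and pick a unit vector
$u_\alpha\in D\cap Q_\alpha H$. For a complex number $\delta\ne0$, set
\[
L_\alpha=Q_\alpha+\delta^{-1}a_\alpha\otimes u_\alpha,\qquad
M_\alpha=Q_\alpha+\delta^{-1}u_\alpha\otimes v_\alpha,\qquad
F_\alpha=L_\alpha M_\alpha .
\]
By (a), and because $Q_\alpha a_\beta=Q_\beta v_\alpha=0$, we have
$M_\alpha L_\beta=Q_\alpha Q_\beta$. Also $L_\alpha Q_\alpha=L_\alpha$. Hence
$F_\alpha^2=F_\alpha$, and $F_\alpha F_\beta=0$ for $\alpha\ne\beta$. By (b) and
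\eqref{split} we have $E_{j(\alpha)}L_\alpha=L_\alpha$ and
$M_\alpha E_{j(\alpha)}=M_\alpha$, so that
$E_{j(\alpha)}F_\alpha=F_\alpha E_{j(\alpha)}=F_\alpha$. It follows that the
operators
\[
F_\alpha\quad(\alpha\in A)\qquad\text{and}\qquad
E_j-\sum_{j(\alpha)=j}F_\alpha\quad(1\le j\le s)
\]
are idempotents with sum $I$, and that the product of any two of them is zero.
They are admissible, since $F_\alpha-Q_\alpha$ is local and the sets $R_\alpha$
and $S_j\setminus\bigcup_\alpha R_\alpha$ are infinite. The torus $G'$ which they
define contains $G$. If $|1+\delta^2|=1$, it also contains
$I+\delta^2\sum_{\alpha\in A'}F_\alpha$ for every $A'\subseteq A$. Finally,
\[
\delta^2F_\alpha=(\delta Q_\alpha+a_\alpha\otimes u_\alpha)
(\delta Q_\alpha+u_\alpha\otimes v_\alpha)\longrightarrow
a_\alpha\otimes v_\alpha
\]
in norm as $\delta\to0$. So any small enough $\delta\ne0$ with $|1+\delta^2|=1$
will do.
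\end{proof}

Call a vector of $H$ \emph{full} if only finitely many of its rows are zero. The
operators of Lemma~\ref{enlarge} can move a full vector by any prescribed vector
of $D$, and compactness makes this uniform.

\begin{proposition}\label{step}
Let $V$ be a unitary operator such that $x$ or $Vx$ is full for every $x\ne0$.
Let $G$ be a torus, let $K\subseteq H\setminus\{0\}$ be weakly compact, and let
$y,y'\in D$ and $\eps>0$. There is a torus $G'\supseteq G$ such that, for each
$x\in K$, some $J\in G'$ satisfies
\[
\|Jx-(x+y)\|<\eps\qquad\text{or}\qquad\|JVx-(Vx+y')\|<\eps .
\]
\end{proposition}

\begin{proof}
Take $m$ such that \eqref{split} holds and $y,y'\in P_mH$. Consider all the
operators
\[
N=\sum_{j=1}^s(E_jz)\otimes v_j,\qquad\text{where } z\in\{y,y'\}
\text{ and } v_j\in D\cap Q_{S_j}H .
\]
A full vector $w$ has a non-zero row with index in each $S_j$. We can thus choose
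the $v_j$ so that $\langle w,v_j\rangle=1$ for all $j$, and then
$Nw=\sum_jE_jz=z$. By the assumption on $V$, the sets
\[
\{x\,;\ \|Nx-y\|<\eps/2\}\qquad\text{and}\qquad\{x\,;\ \|NVx-y'\|<\eps/2\}
\]
therefore cover $K$ as $N$ varies. They are weakly open, because $N$ has finite
rank. So finitely many operators $N_1,\dots,N_r$ suffice to cover $K$.

The pairs $(E_jz,v_j)$ occurring in $N_1,\dots,N_r$ satisfy the hypotheses of
Lemma~\ref{enlarge}. Indeed, by \eqref{split}, all the vectors $E_jz$ lie in
$P_mH$, all the vectors $v_j$ are orthogonal to $P_mH$, and $E_j^*v_j=v_j$.
Choose $\eta>0$ such that $\eta\|x\|\le\eps/2$ on $K$. The lemma gives a torus
$G'\supseteq G$ and operators $J_1,\dots,J_r\in G'$ with
$\|J_k-(I+N_k)\|\le\eta$. If $x\in K$ and $\|N_kx-y\|<\eps/2$, then
$\|J_kx-(x+y)\|<\eps$. If instead $\|N_kVx-y'\|<\eps/2$, then
$\|J_kVx-(Vx+y')\|<\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

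The only missing ingredient is a unitary operator to which
Proposition~\ref{step} applies.

\begin{lemma}\label{unitary}
There is a unitary operator $V$ on $H$ such that $x$ or $Vx$ is full for every
$x\ne0$.
\end{lemma}

\begin{proof}
Fix a bijection $\nu\colon\N\times\N\to\N$. The real symmetric matrix
$(2^{-\nu(p)\nu(q)})_{p,q\in\N\times\N}$ has square-summable entries, so it
defines a bounded self-adjoint operator $B$ on $H$. Its Cayley transform
$U=(I+iB)(I-iB)^{-1}$ is unitary, and so is the operator $V$ given by
\[
(Vx)(k,l)=(Ux)(l,k).
\]
Suppose that neither $x$ nor $Vx$ is full, and let $S$ and $S'$ be the infinite
sets of indices of their zero rows. Then $x$ and $Ux$ both vanish on
$S\times S'$. Writing $w=(I-iB)^{-1}x$, we have $Ux-x=2iBw$, so $Bw$ vanishes on
$S\times S'$ too. But
\[
(Bw)(p)=f(2^{-\nu(p)}),\qquad\text{where}\qquad
f(\zeta)=\sum_{q\in\N\times\N}w(q)\,\zeta^{\nu(q)} .
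\]
The function $f$ is holomorphic in the unit disc and its zeros accumulate at the
origin. Hence $f=0$, so $w=0$ and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be given by Lemma~\ref{unitary}. The sets
\[
K_n=\Bigl\{x\in H\,;\ \|x\|\le n\ \text{ and }\
\max_{k,l\le n}|x(k,l)|\ge1/n\Bigr\}
\]
are weakly compact and increase to $H\setminus\{0\}$. Let $(y_n,y_n')_{n\ge1}$ be
a sequence in $D\times D$ which is dense in $H\times H$. Starting from
$G_0=\T I$, let $G_n\supseteq G_{n-1}$ be the torus obtained by applying
Proposition~\ref{step} to $G_{n-1}$, $K_n$, $y_n$, $y_n'$ and $\eps=1/n$.
Lemma~\ref{generator} provides an operator $T$, as close to $I$ as we like, such
that every $J\in\bigcup_nG_n$ is a norm limit of powers of $T$. In particular,
for every $w\in H$, the vector $Jw$ lies in the closure of the orbit of $w$
under $T$.

Suppose that $x\ne0$ and that neither $x$ nor $Vx$ is hypercyclic for $T$. Then
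there are $z,z'\in H$ and $\rho>0$ such that
\[
\|Jx-(x+z)\|\ge2\rho\quad\text{and}\quad\|JVx-(Vx+z')\|\ge2\rho
\qquad\text{for all }J\in\textstyle\bigcup_nG_n .
\]
Choose $n>1/\rho$ with $x\in K_n$, $\|y_n-z\|<\rho$ and $\|y_n'-z'\|<\rho$. By
the construction of $G_n$, one of the two inequalities fails for some $J\in G_n$.
This contradiction proves the theorem.
\end{proof}

The unitary $V$ cannot be dispensed with in this construction. The idempotents of
all the tori $G_n$ commute with $T$, so their ranges are invariant closed
subspaces. Thus $T$, like the operators used in \cite{GR2}, is not itself a
counterexample to the Invariant Subset Problem. For such counterexamples we refer
to \cite{S1,S2}.

\end{document}
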